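\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defs}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alemma}{Lemma}[section]
\newtheorem{aprop}[alemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\XA}{X_{\mathcal A}}
\newcommand{\Op}{\mathrm{Op}(X_{\mathcal A})}
\newcommand{\HH}{\mathbf H}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\SJ}{\mathcal{SJ}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\title{Stratified Sobolev jets and Sobolev sheaves\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the sheafification problem for Sobolev spaces. For every $s>0$, $1<p<\infty$ and every o-minimal structure, we construct a sheaf on the definable site of $\R^n$ whose sections on each Lipschitz open set $U$ form the space $W^{s,p}(U)$ and whose higher cohomology on $U$ vanishes. This sheaf is unique. For $p=2$ and the subanalytic site we then treat all real orders and obtain two sharp results. First, such a sheaf exists if and only if $n\le2$ or $s>-1$. Second, for $n\ge2$, it is a sheaf of distributions if and only if $s>-1/2$ and none of the numbers $s-k/2$, $1\le k\le n-1$, is a non-negative integer.
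\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 MSC.} Primary 46E35; Secondary 46M20, 32B20, 03C64, 18F20.}
\footnotetext{\textit{Keywords and phrases:} Sobolev sheaves, subanalytic site, stratified jets, Hardy inequalities.}}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this article is to decide when Sobolev spaces come from a sheaf. Membership in $H^s(U)$ constrains a function up to the boundary of $U$, so it is not a local condition for the usual topology. M.~Kashiwara and P.~Schapira (\cite{KS}) introduced the subanalytic site to handle conditions of this kind. Its open sets are the bounded subanalytic ones and its coverings are finite. The same definition makes sense in any o-minimal structure. However, $U\mapsto H^s(U)$ is in general not a sheaf even on these sites. One therefore keeps the classical spaces on Lipschitz open sets only, and asks the following question.
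\begin{quote}
Is there a sheaf $\F$ on the definable site of $\R^n$ such that, for every definable Lipschitz open set $U$, one has $\F(U)=H^s(U)$ and the higher cohomology of $\F$ on $U$ vanishes?
\end{quote}
Such an $\F$ is called a Sobolev sheaf. The question comes from the work of G.~Lebeau (\cite{Le}). For $s>0$ it is stated as an open problem by M.~Oudrane in \cite[Section 4]{Ou}.

Let us recall what was known. Using a theorem of A.~Parusi\'nski (\cite{Pa2}), Lebeau observed that $U\mapsto H^s(U)$ is itself a Sobolev sheaf when $|s|<1/2$. For $s\le0$ he used the linear subanalytic site of S.~Guillermou and P.~Schapira (\cite{GS}) to obtain a solution in the derived category, and he proved that it is a sheaf when $n=2$. Oudrane solved the problem for $n=2$ and $s\in\N$. To our knowledge, no case with $s\ge1/2$ and $n\ge3$ was known, even in the derived category, and neither was any non-integer order $s\ge1/2$ in the plane.

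We prove that the answer is positive for all $s>0$, in all dimensions and all o-minimal structures, and for the spaces $W^{s,p}$ with any $1<p<\infty$ (Theorem \ref{thm:main}). The sheaf is unique (Theorem \ref{thm:unique}). On the subanalytic site we also settle the negative orders: for $n\ge3$, a Sobolev sheaf exists exactly when $s>-1$ (Theorem \ref{thm:neg}). Here the existence part starts from Lebeau's complex. Finally, we determine when the sections of the sheaf are distributions (Theorem \ref{thm:distr}). For instance, the Sobolev sheaf of order $1$ on $\R^3$ exists but is not a sheaf of functions, in contrast with Oudrane's sheaf on the plane.

The starting point is an idea of N.~Honda and G.~Morando (\cite{HM}). Whitney jets of Gevrey class do not glue on subanalytic sets. Honda and Morando replace them by stratified jets, which are Whitney jets on each piece of a $1$-regular decomposition. They show that these form the sheaf associated with Whitney jets, and that no new sections appear on $1$-regular sets. We follow this scheme for Sobolev functions, with two additions. The first is the choice of jets: a function counts as zero along a set when it satisfies a Hardy condition there. Finitely many such conditions can be diagonalized simultaneously, and each summand corresponds to the way the sets meet a single ball. The second is an analogue of $1$-regularity in all cohomological degrees, which gives the vanishing of higher cohomology. Our non-existence result for $n\ge3$ is a Sobolev counterpart of the one for ultradistributions in \cite[Section 3.3]{HM}.

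Several of our tools are classical. For a distance function, the Hardy condition gives the refined localization spaces of H.~Triebel (\cite{Tr2}). The exceptional role of the orders $s\in k/2+\N$ along sets of codimension $k$ is well known (see \cite{Tr2,Sc}). The diagonalization is the usual splitting of a distributive lattice of subspaces (see \cite[Chapter 1]{PP}). Our regularity condition is a homological form of linear local contractibility (see \cite{Se}). The acyclicity criterion is a variant of those of Cartan and Verdier (\cite[Expos\'e V]{SGA}).

The contents are as follows. In {\bf Section \ref{sec:review}} we fix notations, state the results that we quote, and study an example which is responsible for all the obstructions.

In {\bf Section \ref{sec:jets}} we define stratified Sobolev jets and prove that they form a Sobolev sheaf for every $s>0$.

In {\bf Section \ref{sec:real}} we prove uniqueness, treat negative orders, and characterize the Sobolev sheaves which are sheaves of distributions.

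In {\bf Appendix \ref{sec:hardy}} we prove the Hardy inequalities used in the text. The appendix depends only on Subsections \ref{sub:sob} and \ref{sub:site}.

\section{Notations and review on Sobolev spaces and definable sites}\label{sec:review}

Throughout, $X=\R^n$ with $n\ge2$. (On the line, definable open sets are finite unions of intervals and the problem is elementary.) Vector spaces are complex. Cohomology groups are denoted by $\HH^j$.

\subsection{Sobolev spaces}\label{sub:sob}

We consider the Sobolev--Slobodeckij spaces $W^{s,p}(X)$ for $s>0$, $1<p<\infty$, and the spaces $H^s(X)=W^{s,2}(X)$ for $s\in\R$. For $U$ open, $W^{s,p}(U)$ is the space of restrictions to $U$, with the quotient norm. A bounded open set is \emph{Lipschitz} if, near each boundary point and in suitable orthonormal coordinates, it is the strict epigraph of a Lipschitz function.

Let $s>0$ and let $m$ be the largest integer with $m<s$. For $O$ open, set
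\[
[u]_O^p=\sum_{|\alpha|=s}\int_O|\partial^\alpha u|^p
\qquad\text{or}\qquad
[u]_O^p=\sum_{|\alpha|=m}\iint_{O\times O}\frac{|\partial^\alpha u(x)-\partial^\alpha u(y)|^p}{|x-y|^{n+(s-m)p}}\,dx\,dy,
\]
according as $s$ is an integer or not. Then $\|u\|_{L^p}+[u]_X$ is an equivalent norm on $W^{s,p}(X)$. We use four standard facts.
\begin{itemize}
\item[(S1)] Let $O$ be a connected Lipschitz open set and $O_r=x+rO$. For $u\in W^{s,p}(X)$ there is a polynomial $P$ of degree $\le m$ with $\|u-P\|_{L^p(O_r)}\le Cr^s[u]_{O_r}$, where $C$ does not depend on $u,x,r$ (\cite{DS}).
\item[(S2)] Let $B=B(x,r)$ and $\theta\in C_c^\infty(B(x,r/2))$ with $|\partial^\alpha\theta|\le C_\alpha r^{-|\alpha|}$. By scaling from the unit ball, $[\theta u]_X\le C([u]_B+r^{-s}\|u\|_{L^p(B)})$.
\item[(S3)] If $k=1$ or $p=2$, then $\int_{\R^{n-k}}\|u(x',\cdot)\|^p_{W^{s,p}(\R^k)}dx'\le C\|u\|^p_{W^{s,p}(X)}$. See \cite[2.5.13]{Tr1} for $k=1$; for $p=2$ use Plancherel's theorem.
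\item[(S4)] For $t>0$ let $\widetilde H^t(U)$ be the closure of $C_c^\infty(U)$ in $H^t(X)$. Its dual is $H^{-t}(U)$, and restrictions are the transposes of inclusions.
\end{itemize}

For $A\subset X$ we set
\[
\delta_A(x)=\min\{1,\dist(x,A)\},\qquad \delta_\varnothing=1 .
\]
For a function $\delta\ge0$, the condition $\delta^{-s}u\in L^p$ includes the requirement that $u=0$ almost everywhere on $\{\delta=0\}$.

\subsection{Review on the definable site}\label{sub:site}

Fix an o-minimal structure $\mathcal A$ on the real field (see \cite{vdD}). The site $\XA$ consists of the family $\Op$ of bounded definable open sets, with finite coverings. For the structure of globally subanalytic sets it is the subanalytic site $X_{sa}$. The sheaf associated with a presheaf $P$ is denoted by $P^a$. For $V\in\Op$, let $\C_V$ be the sheaf associated with the presheaf equal to $\C$ on the subsets of $V$ and to $0$ on the other sets. Then $\HH^j(V,\F)=\mathrm{Ext}^j(\C_V,\F)$.

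\begin{defs}
A \emph{Sobolev complex of type $W^{s,p}$} is an object $\F$ of the bounded below derived category of sheaves on $\XA$ such that $\HH^j(U,\F)=0$ for $j\ne0$ and all Lipschitz $U\in\Op$, together with isomorphisms $\HH^0(U,\F)\simeq W^{s,p}(U)$ for these $U$, compatible with restrictions. If $\F$ is a sheaf, it is called a \emph{Sobolev sheaf}.
\end{defs}

The following result is used only for $s\le0$.

\begin{theorem}[Lebeau \cite{Le}]\label{thm:lebeau}
On $X_{sa}$ there is a Sobolev complex of type $H^s$ for every $s\le0$. For $|s|<1/2$, the presheaf $U\mapsto H^s(U)$ is a Sobolev sheaf.
\end{theorem}

We write $x_{<i}=(x_1,\dots,x_{i-1})$.

\begin{defs}
A \emph{cell} in $\R^d$ is a set $V=V_d$ obtained, in some linear coordinates, from $V_0=\R^0$ by
\[
V_i=\{(x_{<i},x_i);\ x_{<i}\in V_{i-1},\ f_i^-(x_{<i})<x_i<f_i^+(x_{<i})\}\qquad(1\le i\le d),
\]
where $f_i^-<f_i^+$ are definable Lipschitz functions on $V_{i-1}$. The cell is \emph{thick} if $\inf(f_i^+-f_i^-)>0$ for every $i$.
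\end{defs}

Thus our cells are open, bounded and non-empty. Linear changes of coordinates preserve Lipschitz open sets and change distances and norms by bounded factors, so we use them freely.

\begin{theorem}[L-regular decomposition, see \cite{Ku,Pa1,KP}]\label{thm:Lreg}
Every bounded definable subset of $X$ is a finite union of sets each of which is a point, a cell or, in some linear coordinates, the graph of a definable Lipschitz map $\varphi:V'\to\R^{n-d}$ on a cell $V'\subset\R^d$ with $0<d<n$.
\end{theorem}

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item Every $U\in\Op$ is a finite union of cells.
\item A thick cell is a Lipschitz open set.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Decompose $U$ by Theorem \ref{thm:Lreg}. A point lies in a cube contained in $U$. For a graph, put $\varrho(x')=\delta_{X\setminus U}(x',\varphi(x'))$, computed in the coordinates of the graph. This function is positive, definable and Lipschitz on $V'$. The conditions $x'\in V'$ and $|y_i-\varphi_i(x')|<\varrho(x')/n$ for all $i$ define a cell which contains the graph and lies in $U$.

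2. Extend the $f_i^\pm$ to Lipschitz functions on $\R^{i-1}$. At a boundary point, at most one of the two inequalities for $x_i$ becomes an equality. So the cell is locally $\{g>0\}$, where $g$ is a minimum of functions $\sigma_i(x_i-h_i(x_{<i}))$, with $\sigma_i=\pm1$, $h_i$ Lipschitz, and at most one function for each $i$. Put $\sigma_i=1$ for the remaining indices and $v=(\sigma_iM^i)_i$. For $M$ large, $g(x+\tau v)\ge g(x)+\tau$ for all $\tau\ge0$. Since $g$ is Lipschitz, $\{g>0\}$ is the epigraph of a Lipschitz function on $v^\perp$.
\end{proof}

\subsection{An example}\label{sub:example}

Let $1\le k\le n-1$ and write $x=(x',y)\in\R^{n-k}\times\R^k$. Set
\[
\Omega^0=(0,1)^{n-k}\times(-2,2)^k,\qquad
\Omega_i^\pm=\Omega^0\cap\{\pm y_i<x_1^2\},\qquad
T_k=\bigcap_{i=1}^k(\Omega_i^+\cap\Omega_i^-).
\]
The sets $\Omega^0$ and $\Omega_i^\pm$ are thick cells, and $\Omega_i^+\cup\Omega_i^-=\Omega^0$. The set $T_k$ is a cell which collapses to codimension $k$ when one zooms in at the origin. This makes two Hardy inequalities fail.

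\begin{prop}\label{prop:example}
\begin{enumerate}
\item If $s-k/2\in\N$, there is $u\in H^s(X)$ which vanishes on $T_k$ and satisfies $\delta_{T_k}^{-s}u\notin L^2$.
\item If $t\ge k/2$, there is no constant $C$ such that $\|(|y|+x_1^2)^{-t}w\|_{L^2}\le C\|w\|_{H^t}$ for all $w\in C_c^\infty(\Omega^0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $0\ne\chi\in C_c^\infty((1,2)^{n-k})$. For $v\in C_c^\infty(\R^k)$, put $w_r(x)=\chi(x'/r)v(y/r)$. For small $r$ this function is supported in $\Omega^0$, and $\|w_r\|_{H^s}\le C r^{n/2-s}\|v\|_{H^s}$ for any $s>0$, with $C$ independent of $r$ and $v$.

1. Suppose that there is no such $u$. By the closed graph theorem, $\|\delta_{T_k}^{-s}u\|_{L^2}\le C\|u\|_{H^s}$ for all $u$ vanishing on $T_k$. If $v\in C_c^\infty(\R^k\setminus\{0\})$ and $r$ is small, then $w_r$ vanishes on $T_k$, and $\delta_{T_k}\le|y|$ on its support. The powers of $r$ cancel, and we get
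\[
\||y|^{-s}v\|_{L^2(\R^k)}\le C\|v\|_{H^s(\R^k)} .
\]
By Fatou's lemma this holds on the closure of $C_c^\infty(\R^k\setminus\{0\})$ in $H^s(\R^k)$. Put $j=s-k/2$ and let $v_0$ be a test function equal to $y_1^j$ near $0$. An element of $H^{-s}(\R^k)$ supported at $0$ is a combination of derivatives of order $<j$ of the Dirac mass, so it annihilates $v_0$. By the Hahn--Banach theorem, $v_0$ lies in the above closure. But $|y|^{-s}v_0\notin L^2$, a contradiction.

2. Take $v=1$ near $0$. The inequality applied to $w_r$ shows that $(|y|+rx_1^2)^{-t}\chi(x')v(y)$ is bounded in $L^2$ as $r\to0$. Hence $|y|^{-t}v\in L^2(\R^k)$, which is false.
\end{proof}

\section{Stratified Sobolev jets}\label{sec:jets}

In this section $s>0$, $1<p<\infty$ and $E=W^{s,p}(X)$.

\subsection{Sobolev jets}

\begin{defs}
A \emph{gauge} is a $1$-Lipschitz function $\delta:X\to[0,1]$. We set
\[
I(\delta)=\{u\in E;\ \delta^{-s}u\in L^p(X)\}.
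\]
The presheaf of \emph{Sobolev jets} is $\J(U)=E/I(\delta_U)$, $U\in\Op$. The sheaf of \emph{stratified Sobolev jets} is $\SJ^{s,p}=\J^a$.
\end{defs}

The restriction maps are induced by the identity of $E$: if $V\subset U$, then $\delta_U\le\delta_V$ and $I(\delta_U)\subset I(\delta_V)$. The subspace $I(\delta)$ need not be closed, and we do not take its closure. All quotients and direct sums in this section are algebraic.

\begin{lemma}\label{lem:lattice}
Let $\delta,\delta_1,\delta_2$ be gauges.
\begin{enumerate}
\item Every element of $I(\delta)$ is a limit in $E$ of functions in $C_c^\infty(\{\delta>0\})$.
\item $I(\min(\delta_1,\delta_2))=I(\delta_1)\cap I(\delta_2)$ and $I(\max(\delta_1,\delta_2))=I(\delta_1)+I(\delta_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Whitney partition of unity for $\delta$ (see \cite[Section 1.4]{Ho}). It consists of balls $B_\nu=B(x_\nu,r_\nu)$ with $r_\nu=\delta(x_\nu)/4>0$, at most $N=N(n)$ of which contain any given point, and of non-negative functions $\theta_\nu\in C_c^\infty(B(x_\nu,r_\nu/2))$ with $|\partial^\alpha\theta_\nu|\le C_\alpha r_\nu^{-|\alpha|}$ and $\sum\theta_\nu=1$ on $\{\delta>0\}$. On $B_\nu$ we have $3r_\nu\le\delta\le5r_\nu$.

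Let $u\in I(\delta)$. By (S2),
\[
\sum_\nu[\theta_\nu u]_X^p\le C\sum_\nu\big([u]_{B_\nu}^p+r_\nu^{-sp}\|u\|^p_{L^p(B_\nu)}\big)\le C\big([u]_X^p+\|\delta^{-s}u\|_{L^p}^p\big)<\infty .
\]
A pair of points meets at most $2N$ of the balls. Hence, for any finite set $A$ of indices,
\[
\Big[\sum_{\nu\in A}\theta_\nu u\Big]_X^p\le(2N)^{p-1}\sum_{\nu\in A}[\theta_\nu u]_X^p .
\]
It follows that $\sum_{\nu\in A}\theta_\nu u$ converges in $E$ for every set $A$ of indices. The full sum is $u$. Mollifying its finite partial sums proves 1.

In 2, only the inclusion $I(\delta)\subset I(\delta_1)+I(\delta_2)$ for $\delta=\max(\delta_1,\delta_2)$ needs a proof. Let $A$ be the set of $\nu$ with $\delta_1(x_\nu)=\delta(x_\nu)$. Put $u_1=\sum_{\nu\in A}\theta_\nu u$ and $u_2=\sum_{\nu\notin A}\theta_\nu u$. For $\nu\in A$ we have $\delta_1\ge3r_\nu\ge\delta/2$ on $B_\nu$. Since $|u_1|\le|u|$, we get $u_1\in I(\delta_1)$. In the same way $u_2\in I(\delta_2)$.
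\end{proof}

Let $(\delta_j)_{j\in\Sigma}$ be a finite family of gauges. For $S\subset\Sigma$, put
\[
a_S=\min_{j\notin S}\delta_j,\qquad b_S=\max_{j\in S}\delta_j\qquad(a_\Sigma=1,\ b_\varnothing=0).
\]

\begin{lemma}\label{lem:split}
There are subspaces $E_S\subset I(a_S)$, $S\subset\Sigma$, such that
\[
E=\bigoplus_{S}E_S,\qquad I(\delta_j)=\bigoplus_{S\not\ni j}E_S\quad(j\in\Sigma).
\]
Moreover, $E_S=0$ whenever $I(a_S)\subset I(b_S)$. In particular, $E_S=0$ if $a_S\le Cb_S$ for some constant $C$.
\end{lemma}

\begin{proof}
Let $E_S$ be a complement of $I(a_S)\cap I(b_S)$ in $I(a_S)$. The last assertions are then clear. For $T\subset\Sigma$ we have $\min(a_T,b_T)=\max_{j\in T}a_{T\setminus\{j\}}$. So Lemma \ref{lem:lattice} gives
\[
I(a_T)=E_T+\sum_{j\in T}I(a_{T\setminus\{j\}}).
\]
By induction, $I(a_T)=\sum_{S\subset T}E_S$. For $T=\Sigma$ and $T=\Sigma\setminus\{j\}$ these are the required sums.

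It remains to see that they are direct. Suppose that $\sum e_S=0$ with $e_S\in E_S$ not all zero, and take $S$ maximal with $e_S\ne0$. If $T\ne S$ and $e_T\ne0$, there is $j\in S\setminus T$. Then $e_T\in I(\delta_j)\subset I(b_S)$. Hence $e_S\in I(a_S)\cap I(b_S)$, and so $e_S=0$, a contradiction.
\end{proof}

\subsection{Linearly acyclic open sets}

For $O\subset X$ open, let $\widetilde\HH^j(O)$ be the reduced cohomology of $O$ with complex coefficients, for the usual topology. In degree $0$ it is the space of locally constant functions modulo constants. Singular and sheaf cohomology agree for such sets.

\begin{defs}
A set $U\in\Op$ is \emph{linearly acyclic} if there are $\lambda\ge1$ and $0<r_0\le1$ such that the restriction map
\[
\widetilde\HH^j(U\cap B(x,r))\to\widetilde\HH^j(U\cap B(x,r/\lambda))
\]
is zero for all $j\ge0$, $x\in X$ and $0<r\le r_0$.
\end{defs}

The condition for $j=0$ plays the role that $1$-regularity has in \cite{HM}. One may always increase $\lambda$ and decrease $r_0$.

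\begin{lemma}\label{lem:LA}
Cells and definable Lipschitz open sets are linearly acyclic.
\end{lemma}

\begin{proof}
Let $U$ be Lipschitz. By compactness, there are $L$ and $r_0$ with the following property. For each ball $B(x,r)$ which meets $U$ and has $r\le r_0$, there are an $L$-bi-Lipschitz homeomorphism $\Phi$ of $X$ and a convex open set $G$ (a half-space or $X$) such that $U$ and $\Phi^{-1}(G)$ agree in $B(x,r)$. The set $O=\Phi^{-1}(B(\Phi(x),r/L))$ lies between $B(x,r/L^2)$ and $B(x,r)$, and $U\cap O$ is empty or contractible. So $\lambda=L^2$ works.

Let $V$ be a cell. We claim that there is $L$ such that, for every compact $K\subset V$, some $L$-Lipschitz map $R:X\to V$ is the identity on $K$. For $0<\eta<1/2$ put $g_i^\pm=(1-\eta)f_i^\pm+\eta f_i^\mp$. Define the coordinates of $z=R(x)$ successively by
\[
z_i=\max\big\{g_i^-(z_{<i}),\ \min\{x_i,\ g_i^+(z_{<i})\}\big\}.
\]
Then $R(X)\subset V$, the Lipschitz constant of $R$ is bounded independently of $\eta$, and $R$ is the identity on $K$ for small $\eta$. This proves the claim.

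Let $\zeta$ be a non-zero reduced singular cycle in $V\cap B(x,\rho)$, with support $K$. It bounds a chain $c$ in $B(x,\rho)$. Hence it bounds the chain $R_*c$, which lies in $V\cap B(x,(2L+1)\rho)$. By duality between homology and cohomology, $\lambda=2L+1$ works.
\end{proof}

\subsection{Resolutions by open sets}

By a \emph{family} we mean a finite family $K=(V_i)_i$ of non-empty sets in $\Op$, with repetitions allowed. A \emph{morphism} $(V_i)_i\to(V'_j)_j$ is a complex matrix $(c_{ji})$ such that $c_{ji}=0$ unless $V_i\subset V'_j$. For a presheaf $P$ put $P(K)=\bigoplus_iP(V_i)$. This is contravariant in $K$. For $x\in X$, let $K_x$ be the vector space with basis $\{i;\ x\in V_i\}$. This is covariant in $K$.

A sequence of families and morphisms is \emph{exact} if the sequence of the spaces $K_x$ is exact for every $x\in X$. Equivalently, the sequence of sheaves $\bigoplus_i\C_{V_i}$ is exact for the usual topology.

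The corresponding sequence of sheaves on $\XA$ is then exact as well. Indeed, let $c$ be a cycle involving only members which contain a given $O\in\Op$. For $x\in O$, it is the boundary of a vector involving only members which contain $x$. The intersections of $O$ with all the members containing $x$, as $x$ varies, form a finite covering of $O$ on which $c$ is a boundary.

A \emph{resolution} of $U$ is an exact sequence
\[
\cdots\to K_1\to K_0\to K_{-1}=(U)\to0 .
\]
It is \emph{admissible} if all its members, including $U$, are linearly acyclic.

\begin{lemma}\label{lem:resol}
Let $K_0$ be a finite covering of $U$ by cells, and let $K_0\to(U)$ have all entries equal to $1$. This morphism extends to a resolution in which all members of $K_q$, $q\ge0$, are cells.
\end{lemma}

\begin{proof}
Suppose that $K_q=(V_i)_i\to K_{q-1}$ has been constructed. For each non-empty set $T$ of indices, cover $\bigcap_{i\in T}V_i$ by finitely many cells, and choose a basis of the kernel of the matrix restricted to $\C^T$. Give $K_{q+1}$ one member for each $T$, each of these cells and each of these basis vectors. The member is the cell, and its column in $K_{q+1}\to K_q$ is the vector. Exactness at $x$ follows by taking $T=\{i;\ x\in V_i\}$.
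\end{proof}

We call a presheaf $P$ \emph{exact} if, for every admissible resolution, the complex
\[
0\to P(U)\to P(K_0)\to P(K_1)\to\cdots
\]
is exact. We denote its differential by $\partial$.

\begin{lemma}\label{lem:cartan}
Let $P$ be exact and $U\ne\varnothing$ linearly acyclic. Then $P(U)\to P^a(U)$ is bijective and $\HH^j(U,P^a)=0$ for $j>0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:cells}, \ref{lem:LA} and \ref{lem:resol}, any covering of $U$ is refined by the term $K_0$ of an admissible resolution. An element of $P(U)$ which vanishes in $P^a(U)$ vanishes in some such $P(K_0)$, so it is zero. This proves injectivity.

A section of $P^a(U)$ is represented by some $u\in P(K_0)$. Then $\partial u$ vanishes in $P^a(K_1)$. By injectivity for the members of $K_1$, we have $\partial u=0$. So $u$ comes from $P(U)$. This proves surjectivity, and shows that $P^a$ is exact.

Embed $P^a$ in an injective sheaf $\mathcal I$. Since $\mathrm{Hom}(\cdot,\mathcal I)$ is an exact functor, $\mathcal I$ is an exact presheaf. Hence so is the quotient presheaf $Q=\mathcal I/P^a$. By the first part, $\mathcal I(U)\to Q^a(U)=Q(U)$ is onto. Thus $\HH^1(U,P^a)=0$. For $j\ge1$ we have $\HH^{j+1}(U,P^a)\simeq\HH^j(U,Q^a)$, and we conclude by induction on $j$, for all exact presheaves at once.
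\end{proof}

The next lemma says that an admissible resolution remains exact when a point is replaced by a suitable ball.

\begin{lemma}\label{lem:ball}
Let $K_\bullet$ be an admissible resolution and $q\ge-1$. There are $\Lambda\ge1$ and $0<r_0\le1$ with the following property. Let $x\in X$ and $0<r\le r_0$, and suppose that each member of $K_{-1},\dots,K_{q+1}$ which meets $B(x,r)$ also meets $B(x,r/\Lambda)$. Then the complex
\[
D^j=\bigoplus_{V\in K_j}\{\text{constant functions on }V\cap B(x,r)\}
\]
is exact in degree $q$. Here a summand is zero if $V\cap B(x,r)=\varnothing$.
\end{lemma}

\begin{proof}
Choose $\lambda$ and $r_0$ valid for all members of $K_{-1},\dots,K_{q+1}$, and put $\Lambda=\lambda^{q+2}$. Let $(\mathcal I^\bullet,d)$ be an injective resolution of the constant sheaf $\C$ for the usual topology of $X$. Set
\[
A^{j,i}(\rho)=\bigoplus_{V\in K_j}\Gamma(V\cap B(x,\rho),\mathcal I^i),
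\]
and $A^{j,i}(\rho)=0$ for $j<-1$. The differentials $\partial$ and $d$ commute. The $\partial$-complexes are exact, because $K_\bullet$ is exact and $\mathcal I^i$ is injective. The $d$-complexes compute the cohomology of the sets $V\cap B(x,\rho)$.

We prove the following by induction on $j$, for $-1\le j\le q$.
\begin{quote}
If $i\ge0$, $\rho\le r_0$ and $a\in A^{j,i}(\rho)$ satisfies $\partial a=0$ and $da=0$, then, after restriction to the radius $\rho/\lambda^{j+1}$, we can write $a=\partial b$ with $db=0$.
\end{quote}
For $j=-1$, $\partial$ is injective and $a=0$. Let $j\ge0$ and write $a=\partial b_0$. The element $db_0\in A^{j-1,i+1}(\rho)$ is closed for both differentials. By induction, $db_0=\partial b_1$ with $db_1=0$ at the radius $\rho/\lambda^j$. As $i+1\ge1$, linear acyclicity gives $b_1=db_2$ at the radius $\rho/\lambda^{j+1}$. Then $b=b_0-\partial b_2$ has the required properties.

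Apply this to a cocycle $a\in D^q\subset A^{q,0}(r)$. At the radius $r/\lambda^{q+1}$ we get $a=\partial b$, where the components of $b$ are locally constant functions. At the radius $r/\Lambda$ they are constant. By hypothesis, restriction from $r$ to $r/\Lambda$ identifies the complexes of constant functions in degrees $\le q+1$. So $a$ is a coboundary in $D^\bullet$.
\end{proof}

\subsection{The sheaf of stratified Sobolev jets}

\begin{prop}\label{prop:exact}
The presheaf $\J$ is exact.
\end{prop}

\begin{proof}
Fix an admissible resolution $K_\bullet$ and $q\ge-1$. Let $\Lambda,r_0$ be given by Lemma \ref{lem:ball}. Let $\Sigma$ index the members of $K_{-1},\dots,K_{q+1}$, and apply Lemma \ref{lem:split} to their gauges $\delta_V$. Then
\[
\J(V)=E/I(\delta_V)=\bigoplus_{S\ni V}E_S\qquad(V\in\Sigma).
\]
The restriction maps are induced by the identity of $E$. Hence, in degrees $\le q+1$, the complex $\J(K_\bullet)$ is a direct sum of complexes indexed by the subsets $S\subset\Sigma$.

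Fix $S$ with $E_S\ne0$. By Lemma \ref{lem:split} there is a point $x$ with $r_0a_S(x)>\Lambda b_S(x)$. Put $r=r_0a_S(x)\in(0,r_0]$. If $V\notin S$, then $\dist(x,V)\ge a_S(x)\ge r$, so $V$ does not meet $B(x,r)$. If $V\in S$, then $\delta_V(x)\le b_S(x)<r/\Lambda\le1$, so $V$ meets $B(x,r/\Lambda)$.

Therefore Lemma \ref{lem:ball} applies to $B(x,r)$, and $S$ is exactly the set of members which meet this ball. The summand indexed by $S$ is thus $E_S\otimes D^\bullet$, and it is exact in degree $q$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $s>0$ and $1<p<\infty$. For every o-minimal structure $\mathcal A$ and every linearly acyclic $U\in\Op$,
\[
\SJ^{s,p}(U)=W^{s,p}(X)/I(\delta_U),\qquad \HH^j(U,\SJ^{s,p})=0\quad(j>0).
\]
If $U$ is Lipschitz, then $\SJ^{s,p}(U)=W^{s,p}(U)$. Hence $\SJ^{s,p}$ is a Sobolev sheaf of type $W^{s,p}$ on $\XA$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:exact} and Lemma \ref{lem:cartan}. A Lipschitz set $U$ is linearly acyclic by Lemma \ref{lem:LA}, and $I(\delta_U)=\{u\in E;\ u|_U=0\}$ by Lemma \ref{lem:hardyLip}. All the identifications are induced by the identity of $E$, so they commute with restrictions.
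\end{proof}

The theorem also describes the sheaf on an arbitrary $U\in\Op$. Cover $U$ by cells $V_i$. A section is given by functions $u_i\in W^{s,p}(X)$, taken modulo $I(\delta_{V_i})$, such that $u_i-u_j\in I(\delta_V)$ for every cell $V\subset V_i\cap V_j$. The cohomology of $U$ is that of $\J(K_0)\to\J(K_1)\to\cdots$, for any resolution of $U$ by cells.

\section{Sobolev sheaves of arbitrary real order}\label{sec:real}

\subsection{Uniqueness}\label{sub:unique}

Let $V\subset X$ be a cell. Extend its functions to bounded definable Lipschitz functions $f_i^-\le f_i^+$ on $\R^{i-1}$. (Use McShane's formula, truncate, and replace $f_i^+$ by $\max(f_i^-,f_i^+)$.) Choose $M$ with $|f_i^\pm|<M-1$ for all $i$, and set
\[
\Omega=(-M,M)^n,\qquad G_i^-=\{x_i>f_i^-(x_{<i})\},\qquad G_i^+=\{x_i<f_i^+(x_{<i})\},\qquad G_i^0=X .
\]
For $\ep\in\{-,0,+\}^n$, the set $\Omega_\ep=\Omega\cap\bigcap_iG_i^{\ep_i}$ is a thick cell containing $V$. In particular it is Lipschitz.

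Let $L^q$ be the family of those $\Omega_\ep$ for which $\ep$ has exactly $q$ zeros. Consider the complex $\C^2\to\C$, $(a,b)\mapsto a-b$, in degrees $0$ and $1$, with basis vectors labelled $-,+$ and $0$. Its $n$-th tensor power defines morphisms $L^q\to L^{q+1}$. Let $(V)\to L^0$ have all entries equal to $1$.

\begin{lemma}\label{lem:coresol}
The sequence $0\to(V)\to L^0\to\cdots\to L^n\to0$ is exact. For any Sobolev complex $\F$ of type $W^{s,p}$, the groups $\HH^j(V,\F)$ are the cohomology groups of
\begin{equation}\label{eq:cell}
0\to W^{s,p}(L^n)\to\cdots\to W^{s,p}(L^1)\to W^{s,p}(L^0)\to0,
\end{equation}
where $W^{s,p}(L^q)$ is placed in degree $-q$.
\end{lemma}

\begin{proof}
For $x\notin\Omega$ all terms vanish. For $x\in\Omega$, the complex $L^\bullet_x$ is a tensor product of $n$ subcomplexes of $\C^2\to\C$. If $x\in V$, all factors are the full complex, and the cohomology is the line spanned by $(1,\dots,1)$ in degree $0$.

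If $x\notin V$, let $i$ be the first index with $x\notin G_i^-\cap G_i^+$. Then $x_{<i}\in V_{i-1}$, so $f_i^-(x_{<i})<f_i^+(x_{<i})$ and $x$ lies in exactly one of the sets $G_i^\pm$. The $i$-th factor is then acyclic, and so is the product.

The second assertion follows by applying $\mathrm{RHom}(\cdot,\F)$, since the cohomology of $\F$ on each $\Omega_\ep$ is concentrated in degree $0$.
\end{proof}

\begin{theorem}\label{thm:unique}
Two Sobolev sheaves of the same type are isomorphic, by a unique isomorphism which induces the identity of $W^{s,p}(U)$ for all Lipschitz $U\in\Op$.
\end{theorem}

\begin{proof}
Let $\F$ be a Sobolev sheaf. Restriction through a large ball defines maps $\pi_U:W^{s,p}(X)\to\F(U)$, that is, a morphism $\pi$ from a constant presheaf to $\F$.

Let $V$ be a cell. By Lemma \ref{lem:coresol}, the sum of the restriction maps identifies $\F(V)$ with the cokernel of $W^{s,p}(L^1)\to W^{s,p}(L^0)$. So $\pi_V$ is onto. Moreover, $\pi_V(u)$ is the class of $u|_{\Omega_\ep}$ for any one member $\Omega_\ep$ of $L^0$. Hence the kernel of $\pi_V$ does not depend on $\F$.

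Every set in $\Op$ is covered by cells. Thus $\F$ is the quotient of the constant sheaf with fibre $W^{s,p}(X)$ by a subsheaf independent of $\F$. Two Sobolev sheaves are therefore related by a unique isomorphism commuting with $\pi$. Commuting with $\pi$ is equivalent to inducing the identity on Lipschitz sets.
\end{proof}

\subsection{Negative orders}

From now on $p=2$. We first use the sets of Subsection \ref{sub:example}.

\begin{lemma}\label{lem:range}
If $s\le-k/2$, the restriction map
\[
H^s(\Omega^0)\to\bigoplus_{1\le i\le k}\big(H^s(\Omega_i^+)\oplus H^s(\Omega_i^-)\big)
\]
is not an injection with closed range.
\end{lemma}

\begin{proof}
Suppose that it is, and put $t=-s$. Then its transpose is onto. By (S4) and the open mapping theorem, each $w\in C_c^\infty(\Omega^0)$ is a sum of functions $w_i^\pm\in\widetilde H^t(\Omega_i^\pm)$ with $\|w_i^\pm\|_{H^t}\le C\|w\|_{H^t}$. We have $\delta_{X\setminus\Omega_i^\pm}\le|y|+x_1^2$. So Lemma \ref{lem:hardyLip}, applied to each $w_i^\pm$, gives
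\[
\|(|y|+x_1^2)^{-t}w\|_{L^2}\le C\|w\|_{H^t}.
\]
This contradicts Proposition \ref{prop:example}.
\end{proof}

\begin{prop}\label{prop:negexact}
Let $s<0$, and assume that $n=2$ or $s>-1$. For every cell $V$, the complex \eqref{eq:cell} is exact in negative degrees.
\end{prop}

\begin{proof}
Put $t=-s$. We use the spaces $I(\delta)$ associated with $E=H^t(X)$. By (S4), the complex \eqref{eq:cell} is the dual of the complex of Hilbert spaces
\[
C^q=\bigoplus_{\Omega_\ep\in L^q}\widetilde H^t(\Omega_\ep),\qquad d^q:C^q\to C^{q+1}.
\]
It suffices to prove the following two statements.
\begin{itemize}
\item[(a)] $C^\bullet$ is exact in degrees $\ge2$.
\item[(b)] The image of $d^0$ is dense in $\ker d^1$.
\end{itemize}
Indeed, for $q\ge1$ they show that $d^q$ has closed range and that the image of $d^{q-1}$ is dense in $\ker d^q$. So the image of the transpose of $d^q$ is $(\ker d^q)^\perp$, which is the kernel of the transpose of $d^{q-1}$.

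Consider the $2n+1$ gauges $\gamma_0=\delta_{X\setminus\Omega}$ and $\gamma_i^\pm=\delta_{X\setminus G_i^\pm}$. By Lemmas \ref{lem:lattice} and \ref{lem:hardyLip},
\[
\widetilde H^t(\Omega_\ep)=I(\delta_{X\setminus\Omega_\ep})=I(\gamma_0)\cap\bigcap_{\ep_i\ne0}I(\gamma_i^{\ep_i}).
\]
Lemma \ref{lem:split} therefore gives an algebraic decomposition
\[
C^\bullet=\bigoplus_{S\not\ni\gamma_0}E_S\otimes D_{S,1}\otimes\cdots\otimes D_{S,n}.
\]
Here $D_{S,i}$ is the subcomplex of $\C^2\to\C$ which equals $\C$ in degree $1$ and is spanned in degree $0$ by the signs $\pm$ with $\gamma_i^\pm\notin S$. If neither of $\gamma_i^\pm$ is in $S$, its cohomology is $\C$ in degree $0$. If exactly one is in $S$, it is acyclic. If both are in $S$, its cohomology is $\C$ in degree $1$, and we call the index $i$ \emph{thin}.

\emph{Proof of} (a). By the K\"unneth formula, it is enough to show that $E_S=0$ when there are two thin indices $i<j$. By Lemma \ref{lem:split}, this holds if $I(b_S)=E$.

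If $i=1$, then $b_S$ is bounded below by a positive constant, because $f_1^-<f_1^+$ are constants. This settles the case $n=2$. Now let $t<1$. Since $f_l^-\le f_l^+$ and these functions are Lipschitz,
\[
\max(\gamma_l^-,\gamma_l^+)(x)\ge c\min\{1,|x_l-f_l^-(x_{<l})|\}\qquad(l=i,j).
\]
Fix all coordinates other than $x_i,x_j$. In the resulting plane, the two differences $x_l-f_l^-(x_{<l})$ have a single common zero $z$, and $b_S\ge c'\min\{1,|(x_i,x_j)-z|\}$ with $c'>0$ independent of the fixed coordinates. Lemma \ref{lem:hardyPoint} with $k=2$ has no vanishing condition for the order $t<1$. Together with (S3), it gives $I(b_S)=E$.

\emph{Proof of} (b). Only the sets $S=\{\gamma_i^-,\gamma_i^+\}$ contribute to $\HH^1(C^\bullet)$. For such an $S$, let $\kappa$ be the tensor product of the vectors $(1,1)$ in the factors $j\ne i$ and of the basis vector of degree $1$ in the factor $i$. The contribution of $S$ is represented by the cocycles $e\otimes\kappa$ with $e\in E_S\subset I(a_S)$. The map $e\mapsto e\otimes\kappa\in C^1$ is defined on all of $I(a_S)$ and is continuous for the norm of $H^t$.

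By Lemma \ref{lem:lattice}, it is thus enough to show that $e\otimes\kappa$ is a coboundary when $e\in C_c^\infty(O)$, where $O=\{a_S>0\}$. A point $x\in O$ satisfies $x_{<i}\in V_{i-1}$, so $O\subset G_i^-\cup G_i^+$. By a partition of unity, $e=e^-+e^+$ with $e^\pm\in C_c^\infty(O\cap G_i^\pm)$. Let $\kappa^\pm$ be obtained from $\kappa$ by putting the basis vector $\pm$ in the factor $i$. Then $e^\pm\otimes\kappa^\pm\in C^0$, and its differential is $e^\pm\otimes\kappa$ up to sign.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $s\in\R$. A Sobolev sheaf of type $H^s$ exists on $X_{sa}$ if and only if $n=2$ or $s>-1$. For $n\ge3$ and $s\le-1$, there is none on $\XA$ for any $\mathcal A$.
\end{theorem}

\begin{proof}
For $s\ge0$, existence follows from Theorems \ref{thm:main} and \ref{thm:lebeau}. Let $s<0$, with $n=2$ or $s>-1$, and let $\F$ be Lebeau's Sobolev complex. By Lemma \ref{lem:coresol} and Proposition \ref{prop:negexact}, $\HH^j(V,\F)=0$ for every cell $V$ and every $j\ne0$. The $j$-th cohomology sheaf of $\F$ is associated with the presheaf $U\mapsto\HH^j(U,\F)$. By Lemma \ref{lem:cells} it vanishes for $j\ne0$. So $\F$ is a sheaf.

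Now let $n\ge3$ and $s\le-1$, and suppose that $\F$ is a Sobolev sheaf. Take $k=2$ in Subsection \ref{sub:example}. The sets defined there are semialgebraic, hence definable. As in Lemma \ref{lem:coresol}, the tensor square of $\C^2\to\C$ gives an exact sequence
\[
0\to(T_2)\to(\Omega_1^\sigma\cap\Omega_2^\tau)_{\sigma,\tau=\pm}\to(\Omega_i^\sigma)_{i=1,2;\ \sigma=\pm}\to(\Omega^0)\to0 .
\]
All members other than $T_2$ are thick cells. Hence the cohomology of $\F$ on $T_2$ is that of the complex
\[
H^s(\Omega^0)\to\bigoplus_{i,\sigma}H^s(\Omega_i^\sigma)\to\bigoplus_{\sigma,\tau}H^s(\Omega_1^\sigma\cap\Omega_2^\tau),
\]
placed in degrees $-2,-1,0$. A sheaf has no cohomology in negative degrees. So the first map is injective, and its range is the kernel of a continuous map. Up to signs, the first map is that of Lemma \ref{lem:range}, and we have a contradiction.
\end{proof}

\subsection{Sheaves of distributions}

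We say that a Sobolev sheaf is a \emph{sheaf of distributions} if it embeds in the sheaf $U\mapsto\mathcal D'(U)$ by a morphism which is the natural inclusion on Lipschitz open sets.

\begin{theorem}\label{thm:distr}
Assume that $s>0$ or that $\XA=X_{sa}$. There is a Sobolev sheaf of type $H^s$ which is a sheaf of distributions if and only if $s>-1/2$ and
\[
s\notin\{\tfrac12,\tfrac32,\tfrac52,\dots\}\quad\text{for }n=2,\qquad
s\notin\{\tfrac12,1,\tfrac32,2,\dots\}\quad\text{for }n\ge3 .
\]
In this case it is the sheaf associated with $U\mapsto H^s(U)$, and its space of sections on each linearly acyclic set $U$ is $H^s(U)$.
\end{theorem}

\begin{proof}
The displayed condition says that $s-k/2\notin\N$ for $1\le k\le n-1$.

Let $s>0$ satisfy it. By Proposition \ref{prop:hardyDef}, $\J(U)=H^s(U)$ for every $U\in\Op$. So $\J$ is a subpresheaf of $\mathcal D'$, and $\SJ^{s,2}=\J^a$ is a subsheaf. The remaining assertions follow from Theorem \ref{thm:main}. For $-1/2<s\le0$, apply Theorem \ref{thm:lebeau}.

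Conversely, let $\F$ be a Sobolev sheaf which is a sheaf of distributions. Taking $k=1$, the sheaf axiom shows that
\[
0\to H^s(\Omega^0)\to H^s(\Omega_1^+)\oplus H^s(\Omega_1^-)\to\mathcal D'(T_1)
\]
is exact. The last map is continuous, so Lemma \ref{lem:range} gives $s>-1/2$.

Suppose that $s-k/2\in\N$ for some $1\le k\le n-1$. By Theorems \ref{thm:main} and \ref{thm:unique}, the kernel of $H^s(X)\to\F(T_k)$ is $I(\delta_{T_k})$. Since $\F\subset\mathcal D'$, this kernel is also the space of all functions vanishing on $T_k$. This contradicts Proposition \ref{prop:example}.
\end{proof}

\appendix
\section{Hardy inequalities}\label{sec:hardy}

In this appendix $s>0$. The two lemmas are classical. We include their proofs because the exceptional values of $s$ matter.

\begin{alemma}\label{lem:hardyLip}
Let $1<p<\infty$, let $U$ be Lipschitz, and let $A=U$ or $A=X\setminus U$. If $u\in W^{s,p}(X)$ vanishes almost everywhere on $A$, then $\|\delta_A^{-s}u\|_{L^p}\le C\|u\|_{W^{s,p}}$.
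\end{alemma}

\begin{proof}
By a partition of unity, we may assume that $u$ is supported in a small ball near which $A$ is the region below the graph $x_n=f(x_{<n})$ of a Lipschitz function. There $\delta_A$ is comparable to $(x_n-f(x_{<n}))_+$. By (S3), it suffices to prove that
\[
\int_0^\infty|v|^p\tau^{-sp}d\tau\le C[v]_\R^p
\]
for $v\in W^{s,p}(\R)$ vanishing on $(-\infty,0)$. Hardy's classical inequality states that
\[
\int_0^\infty|g|^p\tau^{-\beta-p}d\tau\le C\int_0^\infty|g'|^p\tau^{-\beta}d\tau\qquad(\beta\ge0,\ g(0)=0).
\]
If $s$ is an integer, apply it $s$ times. Otherwise, $m$ applications give the bound $C\int_0^\infty|v^{(m)}|^p\tau^{-(s-m)p}d\tau$. This is a constant multiple of the part of the double integral $[v]_\R^p$ in which the two variables have opposite signs.
\end{proof}

\begin{alemma}\label{lem:hardyPoint}
Let $k\ge1$ and $s-k/2\notin\N$. Let $v\in H^s(\R^k)$ satisfy $\partial^\alpha v(0)=0$ for $|\alpha|<s-k/2$. Then $\||y|^{-s}v\|_{L^2}\le C\|v\|_{H^s}$.
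\end{alemma}

\begin{proof}
For $j\ge0$ let $O_j=\{2^{-j-1}<|y|<2^{-j+1}\}$. If $k=1$, we treat each half-line separately, so that $O_j$ is connected. Put $e_j=[v]_{O_j}$. Then $\sum e_j^2\le C\|v\|_{H^s}^2$. By (S1) there are polynomials $P_j=\sum_{|\alpha|\le m}c_{j,\alpha}y^\alpha$ with $\|v-P_j\|_{L^2(O_j)}\le C2^{-js}e_j$.

Put $\mu_\alpha=s-k/2-|\alpha|\ne0$. We have $|c_{0,\alpha}|\le C\|v\|_{H^s}$. Comparing $P_j$ and $P_{j+1}$ on $O_j\cap O_{j+1}$ gives
\[
|c_{j+1,\alpha}-c_{j,\alpha}|\le C2^{-j\mu_\alpha}(e_j+e_{j+1}).
\]
If $\mu_\alpha>0$, then $c_{j,\alpha}\to0$. Indeed, let $l\ge|\alpha|$ be the largest integer below $s-k/2$. Then $v\in C^l$ and $v=o(|y|^l)$, so $\|P_j\|_{L^2(O_j)}=o(2^{-j(l+k/2)})$.

Sum the differences from $0$ if $\mu_\alpha<0$, and from $\infty$ if $\mu_\alpha>0$. In both cases Young's inequality for sequences gives $\sum_j2^{2j\mu_\alpha}|c_{j,\alpha}|^2\le C\|v\|^2_{H^s}$. Finally,
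\[
\int_{|y|<2}|y|^{-2s}|v|^2\le C\sum_j2^{2js}\|v\|^2_{L^2(O_j)}\le C\sum_j\Big(e_j^2+\sum_\alpha2^{2j\mu_\alpha}|c_{j,\alpha}|^2\Big),
\]
and the integral over $|y|\ge2$ is at most $\|v\|_{L^2}^2$.
\end{proof}

\begin{aprop}\label{prop:hardyDef}
Assume that $s-k/2\notin\N$ for $1\le k\le n-1$. Let $U\in\Op$ and let $u\in H^s(X)$ vanish on $U$. Then $\delta_U^{-s}u\in L^2$.
\end{aprop}

\begin{proof}
First let $Z\subset\overline U$ be the graph of a Lipschitz map $\varphi:V'\to\R^k$ as in Theorem \ref{thm:Lreg}, with $1\le k\le n-1$. We claim that
\begin{equation}\label{eq:graph}
\int_{V'\times\R^k}|y-\varphi(x')|^{-2s}|u(x',y)|^2\,dx'dy<\infty .
\end{equation}
By definable triviality (\cite[Chapter 9]{vdD}), the projection $(x',y)\mapsto x'$ is trivial, compatibly with $U$, over each piece of a finite definable partition of $\R^{n-k}$. Over the interiors of the pieces, and so for almost every $x'$, the fibre of $\overline U$ is the closure of the fibre $U_{x'}$.

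Thus, for almost every $x'\in V'$, the function $u(x',\cdot)\in H^s(\R^k)$ vanishes on an open set whose closure contains $\varphi(x')$. Its derivatives of order $<s-k/2$ are continuous, so they vanish at $\varphi(x')$. Lemma \ref{lem:hardyPoint} and (S3) give \eqref{eq:graph}.

We now show that $\delta_Z^{-s}u\in L^2$ for every definable $Z\subset\overline U$, by induction on $d=\dim Z$. Since $\delta_{Z\cup Z'}=\min(\delta_Z,\delta_{Z'})$, we may assume that $Z$ is one of the pieces of Theorem \ref{thm:Lreg}.

Let $Z=\{z\}$. By curve selection and Theorem \ref{thm:Lreg}, $z$ is an endpoint of a Lipschitz graph over an interval $(a,b)$ which is contained in $U$. We may assume that $z_1=a$. Since $|y-\varphi(x_1)|\le C|x-z|$, \eqref{eq:graph} shows that $|x-z|^{-s}u$ is square integrable on $\{a<x_1<b\}$. Let $O=\{r<|x-z|<2r\}$ with $2r<b-a$. This set is connected because $n\ge2$. By (S1) and the equivalence of norms on polynomials of degree $\le m$,
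\[
\|u\|_{L^2(O)}\le C\|u\|_{L^2(O\cap\{x_1>a\})}+Cr^s[u]_O .
\]
Multiplying by $r^{-s}$ and summing the squares over dyadic $r$, we get $\delta_Z^{-s}u\in L^2$.

Let $d>0$. The set $Y=\overline Z\setminus Z$ has dimension $<d$, so $\delta_Y^{-s}u\in L^2$. If $d=n$, then $u=0$ almost everywhere on $Z$, because $\overline U\setminus U$ is a null set. Outside $Z$ we have $\delta_Z=\delta_Y$, and we are done.

If $0<d<n$, then $Z$ is the graph of a map $\varphi$, which extends to a Lipschitz map on $\overline{V'}$. Let $x=(x',y)$, and let $(z',\varphi(z'))$ be a point of $\overline Z$ nearest to $x$. If $x'\in V'$, then $|y-\varphi(x')|\le C\dist(x,Z)$. If $x'\notin V'$, the segment from $z'$ to $x'$ meets $\partial V'$, and hence $\dist(x,Y)\le C\dist(x,Z)$. The conclusion follows from \eqref{eq:graph} in the first region and from $\delta_Y^{-s}u\in L^2$ in the second.
\end{proof}

\end{document}
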